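\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\A}{\mathcal A}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}

\title{Close pairs of states and the rendezvous problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Every synchronizing $n$-state automaton is shown to have a word of length
$O(k^4\log^3 n\cdot n^{2-c/k^{1.27}})$ that merges $k$ states, where $c>0$ is an
absolute constant. In particular, $(\log n)^{0.78}$ states can be merged with
$o(n^2)$ letters. The proof rests on a superadditivity property of the
synchronizing probability function. Applications to reset words of strongly
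transitive automata and to words of minimal rank are also given.
\end{abstract}

\section{Introduction}

A word \emph{merges} a set of states of a deterministic automaton if it takes all
of them to one state. A \emph{reset word} merges the whole state set, and an
automaton having such a word is \emph{synchronizing}. According to the \v Cern\'y
conjecture \cite{Cerny}, a synchronizing $n$-state automaton has a reset word of
length at most $(n-1)^2$. The general upper bounds in the literature are cubic.
The leading coefficient $1/6$ of Pin and Frankl \cite{Pin,Frankl} was lowered by
Szyku\l a \cite{Sz} and Shitov \cite{Shitov}, then by Hong and by Gu (see the
account in \cite{WD}), and recently to $0.111$ by Wang and Dong \cite{WD}.

Quadratic bounds for special classes are usually obtained by enlarging a mergeable
set step by step. Carpi and D'Alessandro \cite{CD} do this for automata with an
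\emph{independent set of words}. Such a set allows one to average, and each new
state then costs $O(n)$ letters if the words of the set have length $O(n)$. In an
arbitrary automaton no short independent set is available, and the obvious way of
adding one state costs about $n^2/2$ letters. This is where the cubic bound comes
from.

The \emph{rendezvous problem} isolates this difficulty. It asks how long a word
must be in order to merge \emph{some} $k$ states of a synchronizing automaton. The
conjectured answer is $O(kn)$ (see \cite{BJ,Survey}). Gonze and Jungers \cite{GJ}
studied $k=3$, and Behague and Johnson \cite{BJ} studied larger $k$. Their upper
bounds are of order $n^2$ already for $k=3$, and of order $kn^2$ in general. A
lower bound $\lfloor 4n/3\rfloor$ for $k=3$ is given in \cite{Zhang}.

Throughout the paper, $\beta=0.7878\ldots$ is the solution of
\[
2^{-\beta}+3^{-\beta}=1 .
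\]
Our main result is that every synchronizing $n$-state automaton has, for
$2\le k\le n$, a word of length
\begin{equation}\label{eq:main}
O\bigl(k^4\log^3 n\cdot n^{\,2-(48k)^{-1/\beta}}\bigr)
\end{equation}
that merges $k$ states. The implied constant is absolute and the alphabet is
arbitrary. The saving in the exponent decreases only polynomially with $k$, so the
bound is $o(n^2)$ for all $k\le(\ln n)^{0.78}$.

The method also bears on reset words. Suppose that no word of length at most
$n^2/M$ merges more than $M$ states. We prove that the automaton then has a word of
minimal rank, and so a reset word if it is synchronizing, of length
\[
O\left(n^3\left(\frac{\log(M\log n)}{\log n}\right)^{\beta}\right).
\]
Consequently, large automata whose shortest reset words have length at least
$cn^3$ must merge $n^{c'}$ states with $n^{2-c'}$ letters, for some $c'>0$ depending
only on $c$. For strongly transitive automata with an independent set of words of
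length $O(n^2)$, where the bound of \cite{CD} is cubic, we obtain reset words of
length $O(n^3/(\log n)^{0.78})$. We do not prove this last bound for all
synchronizing automata. Remark \ref{rem:end} identifies the missing step.

The proof has three steps. First, a short word cannot separate all the quickly
mergeable pairs of states: many of them remain quickly mergeable. Second, after any
much shorter word, every state can still be merged quickly with many others. Third,
two mergeable sets can be joined so that their weights add up. This yields a
recurrence for the synchronizing probability function of Jungers \cite{Jungers}.

Several ingredients come from earlier work. Lemma \ref{lem:obstruction} adapts the
linear programming argument by which \cite{Jungers,GJ} show that this function
cannot stay constant for long. A related obstruction for partitions is
\cite[Lemma 2.4]{WD}. Proposition \ref{prop:neighbours} routes a state to a vertex of
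large degree in the image of a word of nearly minimal rank. This is the degree
transport argument of \cite[Lemma 2.2]{WD}, credited there to Hong. We know the
papers of Hong and Gu only through \cite{WD}.

Section \ref{sec:prelim} fixes the notation. Section \ref{sec:pairs} deals with
quickly mergeable pairs. The recurrence is proved and solved in Section
\ref{sec:spf}. Section \ref{sec:appl} derives (\ref{eq:main}) and the bound for
strongly transitive automata. Words of minimal rank are treated in Section
\ref{sec:rank}.

\section{Preliminaries}\label{sec:prelim}

Let $\A=\langle Q,A,\delta\rangle$ be a complete deterministic automaton with $n\ge2$
states over a finite alphabet. We write $qw$ for $\delta(q,w)$, and $Sw$ and $Sw^{-1}$
for the image and the preimage of a set $S$. We put
\[
\Lambda=\lceil\log_2n\rceil+3,\qquad\text{so that}\quad \Lambda\ge4,\quad 4^\Lambda\ge64n^2 .
\]
The automaton is \emph{transitive} if its graph is strongly connected. In that case
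any state is taken to any other by a word of length less than $n$. The \emph{rank}
of $w$ is $|Qw|$, and $\rho$ denotes the minimal rank of a word. A word $w$
\emph{compresses} $S$ if $|Sw|<|S|$. For real $t\ge0$, let $\mu(t)$ be the largest size
of a set merged by a word of length at most $t$.

A \emph{pair} is a set of two distinct states. If $e=\{p,q\}$ is a pair or a singleton,
its \emph{distance} $d(e)=d(p,q)$ is the least length of a word merging it, or
$\infty$ if there is none. Finite distances are less than $n^2/2$, and
$d(ew)\ge d(e)-|w|$.

\begin{definition}
The automaton is \emph{$t$-slow} if it has $\rho+1$ states whose pairwise distances
all exceed $t$.
\end{definition}

A $t$-slow automaton is $t'$-slow for every $t'\le t$. If $\A$ is not $t$-slow, every
set of more than $\rho$ states is compressed by a word of length at most $t$. No
automaton is $(n^2/2)$-slow.

For $x\in\R^Q$ and $S\subseteq Q$, put $x(S)=\sum_{q\in S}x(q)$. Words act linearly on
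$\R^Q$ by $(xw)(q)=x(qw^{-1})$, and this action preserves $x(Q)$. We write $\|x\|$ for
the Euclidean norm and $\|x\|_\infty$ for the maximum norm. The following fact is
standard (cf.\ \cite[Lemma 1]{CD}).

\begin{lemma}\label{lem:span}
Let $x\in\R^Q$. A linear form that vanishes on $xv$ for all $|v|<n$ vanishes on $xv$
for all words $v$.
\end{lemma}
\begin{proof}
We may assume $x\ne0$. The spans of $\{xv:|v|\le i\}$ increase strictly until two
consecutive ones coincide, and are constant afterwards. Hence they are constant for
$i\ge n-1$.
\end{proof}

The \emph{synchronizing probability function} \cite{Jungers} is
\[
\psi(t)=\min_x\ \max_{|w|\le t}\ \|xw\|_\infty ,
\]
where $x$ ranges over the probability vectors on $Q$. It is nondecreasing, and
$\psi(t)\ge1/n$.

\begin{lemma}\label{lem:psi}
The following hold for every $t\ge0$.
\begin{enumerate}
\item $\mu(t)\ge n\psi(t)$.
\item Every set of more than $1/\psi(t)$ states is compressed by a word of length at
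most $t$.
\item There is a random triple $(T,u,r)$, with $T\subseteq Q$, $|u|\le t$ and
$Tu\subseteq\{r\}$, such that $\Pr[q\in T]=\psi(t)$ for every state $q$.
\end{enumerate}
\end{lemma}
\begin{proof}
For the first two claims, take $x$ uniform on $Q$ or on the given set. By the minimax
theorem there is a random $(u,r)$ with $|u|\le t$ and $\Pr[qu=r]\ge\psi(t)$ for all $q$.
To form $T$, keep each $q\in ru^{-1}$ with probability $\psi(t)/\Pr[qu=r]$.
\end{proof}

The random set $T$ covers all states evenly. It will provide the averaging that an
independent set of words provides in \cite{CD}.

\section{Close pairs}\label{sec:pairs}

We first show that no word, however long, moves all distant pairs further apart.

\begin{lemma}\label{lem:obstruction}
Let $\A$ be $t$-slow. For every word $w$ there is a pair $e$ such that $d(e)>t$ and
$d(ew)<t+n$.
\end{lemma}
\begin{proof}
Suppose that $d(e)>t$ always implies $d(ew)\ge t+n$. Call a set \emph{close} if all its
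pairs have distance at most $t$. If $|v|<n$, then $d(e)>t$ implies $d(ewv)>t$. Hence the
preimage of a close set under $wv$ is close.

Consider the linear program
\[
\text{maximize } x(Q)\quad\text{subject to}\quad x\ge0,\quad
x(I)\le1\ \text{ for all close sets } I .
\]
Let $x$ be an optimal solution and $\chi$ the optimal value. Since $\A$ is $t$-slow,
$\chi\ge\rho+1$. The close sets having positive weight in a fixed optimal dual solution
form a family $\mathcal I$ that covers $Q$.

For $|v|<n$ the vector $xwv$ is feasible and has sum $\chi$, so it is optimal. By
complementary slackness, $(xwv)(I)=1$ for every $I\in\mathcal I$. Apply Lemma
\ref{lem:span} to the vector $xw$ and the form $\xi\mapsto\chi\,\xi(I)-\xi(Q)$. It shows
that this equality holds for all words $v$. Thus every entry of every $xwv$ is at
most $1$. Taking $v$ of rank $\rho$ gives $\chi\le\rho$, a contradiction.
\end{proof}

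The lemma provides a single pair. The next proposition provides as many pairs as
the distance threshold, up to a logarithmic factor.

\begin{proposition}\label{prop:density}
Let $s\ge n$ be an integer, let $t=30\Lambda s$, and let $\A$ be $t$-slow. For every word
$z$ with $|z|\le s$, at least $s$ pairs $e$ satisfy $d(ez)\le t$.
\end{proposition}
\begin{proof}
Let $E$ be the set of these pairs, and suppose that $|E|<s$. Call a pair \emph{costly}
if it is not in $E$. Singletons are not costly.

\emph{A weight function.} For a pair or singleton $e$, the cost of a word $w$ merging
$e$ is the number of prefixes $w'$ of $w$ such that $ew'$ is costly. Let $c(e)$ be the
least cost of such a word, or $\infty$ if there is none. A shortest word of least cost
visits no pair twice. Therefore
\begin{equation}\label{eq:cd}
d(e)-s\le c(e)\le d(e).
\end{equation}
For a letter $a$, we have $c(e)\le c(ea)+1$ if $e$ is costly, and $c(e)\le c(ea)$
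otherwise. Put $\theta=1+1/(6s)$, so that $\theta^{6s}\ge2$, and let
$\omega(e)=\theta^{-c(e)}$. Then
\begin{equation}\label{eq:step}
\omega(ea)\le
\begin{cases}
\omega(e)+\omega(e)/(6s)&\text{if $e$ is costly,}\\
\omega(e)&\text{otherwise.}
\end{cases}
\end{equation}

\emph{Two extremal words.} Let $t_0=12\Lambda s+s$, and let $F$ be the set of pairs of
distance greater than $t_0$. The function
\[
\Psi(w)=\sum_{e\in F}\omega(ew)
\]
takes finitely many values. Let $w_0$ minimize it over all words. Comparison with the
empty word and (\ref{eq:cd}) give $\Psi(w_0)\le n^24^{-\Lambda}<1$. For a word $v$, define
\[
\Theta(v)=\sum_{e\in F,\ ew_0v\text{ costly}}\omega(ew_0v).
\]

By Lemma \ref{lem:obstruction} and (\ref{eq:cd}), some $e_0\in F$ has
$c(e_0w_0)<t_0+s$. Also $c(e_0w_0)\ge1$, because $\Psi(w_0)<1$. Follow a shortest word of
least cost from $e_0w_0$ until it first reaches a costly pair. The prefix $v_0$ read so
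far has length at most $|E|<s$, and $c(e_0w_0v_0)\le c(e_0w_0)$. Hence
$\Theta(v_0)\ge\theta^{-t_0-s}$.

As $\Theta$ is bounded, some word $v$ maximizes $\Theta(v)2^{-|v|/s}$. Comparison with
$v_0$ gives
\begin{equation}\label{eq:lower}
\Theta(v)\ge\tfrac12\theta^{-t_0-s}.
\end{equation}
Comparison with the proper prefixes $v'$ of $vz$ gives
\begin{equation}\label{eq:sum}
\sum_{v'}\Theta(v')\le\Theta(v)\sum_{i=-\infty}^{s-1}2^{i/s}
=\frac{2\,\Theta(v)}{2^{1/s}-1}\le3s\,\Theta(v).
\end{equation}

\emph{The contradiction.} For $e\in F$, let $G_e$ be the sum of $\omega(ew_0v')/(6s)$ over
the proper prefixes $v'$ of $vz$ for which $ew_0v'$ is costly. By (\ref{eq:sum}),
$\sum_eG_e\le\Theta(v)/2$. By (\ref{eq:step}), both $\omega(ew_0v)$ and $\omega(ew_0vz)$ are at
most $\omega(ew_0)+G_e$.

If $ew_0v$ is costly, then $d(ew_0vz)>t$ by the definition of $E$. For such $e$ we
therefore have
\[
\omega(ew_0vz)\le\theta^{s-t}\le\theta^{s-t}+\omega(ew_0)+G_e-\omega(ew_0v).
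\]
Sum over $F$, using this estimate when $ew_0v$ is costly and the previous one otherwise.
We obtain
\[
\Psi(w_0)\le\Psi(w_0vz)\le\Psi(w_0)-\tfrac12\Theta(v)+n^2\theta^{s-t}.
\]
Together with (\ref{eq:lower}), this yields $\theta^{t-t_0-2s}\le4n^2$. But
$t-t_0-2s\ge12\Lambda s$, so the left side is at least $4^\Lambda\ge64n^2$.
\end{proof}

We now attach many close partners to any prescribed state, after any prescribed short
word.

\begin{proposition}\label{prop:neighbours}
Let $s\ge n$ be an integer. Assume that $\A$ is transitive and $30\Lambda s$-slow, and that
$\mu(s)\le M$. Let $r$ be a state and $w$ a word with
\[
|w|+n\le\frac{s^2}{Mn^2}.
\]
Then at least $s/(Mn)-M$ states $p$ satisfy $0<d(pw,r)\le31\Lambda s$.
\end{proposition}
\begin{proof}
Let $z$ minimize $|Qz|+n|z|/s$. Then $|z|\le s$, and for every word $g$,
\begin{equation}\label{eq:stable}
|Qz\setminus Qgz|\le n|g|/s .
\end{equation}
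By Proposition \ref{prop:density}, there is a state $q$ such that
$d(q'z,qz)\le30\Lambda s$ for at least $2s/n$ states $q'$. Their images $q'z$ form a set
$N\subseteq Qz$ with $|N|\ge2s/(Mn)$.

Choose $v$ with $|v|<n$ and $rv=q$. By (\ref{eq:stable}), at most $s/(Mn)$ states of $N$ lie
outside $Qwvz$. So at least $s/(Mn)$ states $p$ have $pwvz\in N$. For each of them,
\[
d(pw,r)\le|vz|+30\Lambda s\le31\Lambda s .
\]
Finally, Proposition \ref{prop:density} implies $s\le n^2$, and so $|w|\le s$. Hence at most
$M$ states $p$ have $pw=r$.
\end{proof}

\section{The synchronizing probability function}\label{sec:spf}

We want to gather weight on one state, then gather weight on a second state, and
merge the two. The difficulty is that the first word may empty the set on which the
second one acts. The next lemma supplies a random word that nearly erases the effect
of any short word applied before it.

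\begin{lemma}\label{lem:forget}
Let $h,J$ be positive integers, and let $x$ be a probability vector with
$\|xw\|_\infty\le a$ for all $|w|\le Jh$. There are vectors $y,y'$ in the convex hull of
$\{xw:|w|\le Jh\}$ and a random word $Z$ with $|Z|\le Jh$ such that
\[
\E\,\|yvZ-y'Z\|^2\le a/J\qquad\text{for every word $v$ with }|v|\le h .
\]
\end{lemma}
\begin{proof}
For $0\le i\le J$, let $X_i$ be the convex hull of $\{xw:|w|\le ih\}$, and put
\[
f(i)=\min_{\xi\in X_i}\ \max_{|z|\le(J-i)h}\|\xi z\|^2 .
\]
A probability vector $\xi$ satisfies $\|\xi\|^2\le\|\xi\|_\infty$, so $f(0)\le a$. Since
$f(J)\ge0$, there is $i<J$ with $f(i)-f(i+1)\le a/J$. Let $y\in X_i$ attain $f(i)$.

The quantity $\E\|\xi Z\|^2$ is convex in $\xi$ and linear in the law of $Z$. By the minimax
theorem, there are $y'\in X_{i+1}$ and a random word $Z$ with $|Z|\le(J-i-1)h$ such that $y'$
minimizes $\E\|\xi Z\|^2$ over $X_{i+1}$, with minimum $f(i+1)$. Minimality gives
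$\E\langle y'Z,(\xi-y')Z\rangle\ge0$ for all $\xi\in X_{i+1}$. Consequently
\[
\E\|\xi Z\|^2\ge f(i+1)+\E\|(\xi-y')Z\|^2 .
\]
If $|v|\le h$, then $yv\in X_{i+1}$ and $\|yvZ\|^2\le f(i)$. Taking $\xi=yv$ proves the claim.
\end{proof}

In the rest of this section, $M\ge2$ is an integer and
\[
K=(100\Lambda M)^3 .
\]

\begin{proposition}\label{prop:add}
Let $n^{-1/3}\le\tau\le1/K$, and put $t_i=\tau^iKn^2$ for $i=1,2,3$. Assume that $\A$ is
transitive and $t_1$-slow, and that $\mu(t_1)\le M$. Then
\[
\psi(t_1)\ge\Bigl(1-\frac2\Lambda\Bigr)\bigl(\psi(t_2)+\psi(t_3)\bigr).
\]
\end{proposition}
\begin{proof}
Write $\psi_i=\psi(t_i)$. Fix a probability vector $x$. We must find a word $w$ with
$|w|\le t_1$ for which $\|xw\|_\infty$ is at least the stated bound. Since $\psi_3\le\psi_2$, we
may assume that
\begin{equation}\label{eq:cap}
\|xw\|_\infty\le2\psi_2\qquad\text{whenever }|w|\le t_1 .
\end{equation}

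\emph{Parameters.} Note that $t_1\ge t_2\ge t_3\ge Kn$. Put
\[
s=\Bigl\lceil\frac{t_1}{100\Lambda}\Bigr\rceil,\qquad h=\lfloor t_3\rfloor+n,\qquad
J=\Bigl\lceil\frac\Lambda\tau\Bigr\rceil .
\]
Then $2M^2n\le s\le t_1/(50\Lambda)$, $h\le2t_3$ and $Jh\le4\Lambda t_2$. Using
$t_1^2=Kn^2t_2$ and $t_2\le t_1/K$, we get
\begin{gather}
Jh+t_2+n\le5\Lambda t_2\le100\Lambda M^2t_2\le\frac{s^2}{Mn^2},\label{eq:short}\\
2Jh+h+t_2+31\Lambda s\le9\Lambda t_2+\tfrac{31}{50}\,t_1\le t_1 .\label{eq:total}
\end{gather}

\emph{A random experiment.} Apply Lemma \ref{lem:forget} with $a=2\psi_2$ to obtain $y$, $y'$
and $Z$. By the definition of $\psi_3$ and by transitivity, for each state $p$ there is a
word $v_p$ with
\[
|v_p|\le h,\qquad(yv_p)(p)\ge\psi_3 .
\]
Let $(T,u,r)$ be given by Lemma \ref{lem:psi} for $t=t_2$. In particular $|T|\le M$. Let $p$ be
a uniformly random state. We take $Z$, $(T,u,r)$ and $p$ to be independent, and consider
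three events:
\begin{align*}
\mathcal F:&\quad (y'Z)(T)\ge(1-1/\Lambda)\psi_2,\\
\mathcal N:&\quad 0<d(pZu,r)\le31\Lambda s,\\
\mathcal D:&\quad |(yv_pZ)(T)-(y'Z)(T)|>\psi_2/\Lambda .
\end{align*}

For fixed $Z$, the variable $(y'Z)(T)$ has mean $\psi_2$. It is at most $(y'Zu)(r)$, which is
at most $2\psi_2$ by (\ref{eq:cap}) and (\ref{eq:total}). Hence
$\Pr[\mathcal F]\ge1/(2\Lambda)$.

Now fix $Z$ and $(T,u,r)$. By (\ref{eq:short}), Proposition \ref{prop:neighbours} applies to
the word $Zu$. So at least $s/(Mn)-M\ge s/(2Mn)$ values of $p$ give $\mathcal N$. The event
$\mathcal F$ does not depend on $p$, and therefore
\[
\Pr[\mathcal F\cap\mathcal N]\ge\frac1{2\Lambda}\cdot\frac s{2Mn^2}\ge2500\,\Lambda M^2\tau .
\]

Let $\Delta=yv_pZ-y'Z$. This vector is independent of $T$. By the Cauchy--Schwarz inequality
and Lemma \ref{lem:forget},
\[
\E\,\Delta(T)^2\le M\,\E\sum_{q\in T}\Delta(q)^2=M\psi_2\,\E\|\Delta\|^2\le\frac{2M\psi_2^2}J .
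\]
Markov's inequality gives $\Pr[\mathcal D]\le2M\Lambda^2/J\le2\Lambda M\tau$. Hence some outcome
satisfies $\mathcal F$ and $\mathcal N$ but not $\mathcal D$.

\emph{Adding the weights.} Fix such an outcome and let $\xi=yv_pZ$. Then
\[
\xi(pZ)\ge\psi_3,\qquad\xi(T)\ge(1-2/\Lambda)\psi_2 .
\]
Moreover $pZ\notin T$, because $pZu\ne r$. Let $g$ be a word of length at most $31\Lambda s$
merging $pZu$ with $r$. The word $ug$ merges $T\cup\{pZ\}$, so
\[
\|yv_pZug\|_\infty\ge\psi_3+(1-2/\Lambda)\psi_2 .
\]
The vector $y$ is a convex combination of vectors $xw'$ with $|w'|\le Jh$. Thus the same
inequality holds with one of these in place of $y$. By (\ref{eq:total}), the word $w'v_pZug$
has length at most $t_1$.
\end{proof}

Solving the recurrence gives the estimate used in all the applications.

\begin{theorem}\label{thm:psi}
Let $0<t\le n^2$. If $\A$ is transitive and $t$-slow, and $\mu(t)\le M$, then
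\[
\psi(t)\ge\frac1{48n}\left(\frac{\ln n}{\ln(Kn^2/t)}\right)^{\beta}.
\]
\end{theorem}
\begin{proof}
For $0<\tau\le t/(Kn^2)$, let $N(\tau)$ be the least integer $N\ge0$ with
$\tau^{2^N}\le n^{-1/3}$. We prove by induction on $N(\tau)$ that
\[
n\,\psi(\tau Kn^2)\ge\Bigl(1-\frac2\Lambda\Bigr)^{N(\tau)}
\left(\frac{\ln n}{3\ln(1/\tau)}\right)^{\beta}.
\]
If $N(\tau)=0$, the right side is at most $1$, and the inequality holds. Otherwise
$\tau>n^{-1/3}$, so Proposition \ref{prop:add} applies. Both $N(\tau^2)$ and $N(\tau^3)$ are at
most $N(\tau)-1$. The induction hypothesis and the identity $2^{-\beta}+3^{-\beta}=1$ then give
the inequality for $\tau$.

Finally take $\tau=t/(Kn^2)$. We have $N(\tau)\le\Lambda$, $(1-2/\Lambda)^\Lambda\ge1/16$ and
$3^\beta\le3$, and the theorem follows.
\end{proof}

\section{Some applications}\label{sec:appl}

For the rendezvous problem the hypothesis on $\mu$ costs nothing. If it fails, the
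required word already exists.

\begin{theorem}\label{thm:rendezvous}
Let $\A$ be a synchronizing $n$-state automaton and let $2\le k\le n$. Some set of $k$
states is merged by a word of length at most
\[
10^6\,k^4\Lambda^3\,n^{\,2-(48k)^{-1/\beta}} .
\]
\end{theorem}
\begin{proof}
Put $M=k$, $K=(100\Lambda k)^3$, $\gamma=(48k)^{-1/\beta}$ and $t=Kn^{2-\gamma}$. The stated bound
equals $kt$.

Suppose first that $\A$ is transitive. If it is not $t$-slow, every pair has distance at
most $t$, and any $k$ states are merged with at most $(k-1)t$ letters. If it is $t$-slow, then
$t\le n^2$. Either $\mu(t)>k$, or Lemma \ref{lem:psi} and Theorem \ref{thm:psi} give
\[
\mu(t)\ge n\psi(t)\ge\gamma^{-\beta}/48=k .
\]

In general, $\A$ has a unique terminal strongly connected component, which is a
transitive synchronizing automaton. If this component has at least $k$ states, apply the
first case to it, noting that the bound increases with $n$. Otherwise move any $k$ states
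into the component with at most $kn$ letters. Then merge them with at most $k^3$ further
letters.
\end{proof}

\begin{corollary}\label{cor:polylog}
There is an absolute constant $c>0$ with the following property. For all large $n$, every
synchronizing $n$-state automaton has a word of length at most $n^2/\ln n$ that merges at
least
\[
c\left(\frac{\ln n}{\ln\ln n}\right)^{\beta}
\]
states.
\end{corollary}
\begin{proof}
Take $k=\bigl\lfloor\frac1{48}\bigl(\ln n/(9\ln\ln n)\bigr)^\beta\bigr\rfloor$ in Theorem
\ref{thm:rendezvous}. Then $n^{-(48k)^{-1/\beta}}\le(\ln n)^{-9}$, while
$k^4\Lambda^3=O((\ln n)^7)$.
\end{proof}

Following \cite{CD}, an automaton is \emph{strongly transitive} if it has an independent set
with range $Q$. This is a set $W$ of $n$ words such that $\{qw:w\in W\}=Q$ for every state
$q$. Let $L_W$ be the largest length of a word of $W$. For a synchronizing automaton,
\cite{CD} gives a reset word of length $O(n(n+L_W))$. The next bound is smaller when $L_W$
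is of order $n^2$ or more.

\begin{corollary}\label{cor:independent}
A synchronizing $n$-state automaton with an independent set $W$ of range $Q$ has a reset word
of length
\[
O\left(\frac{n\,(n^2+L_W)}{(\ln n)^{0.78}}\right).
\]
\end{corollary}
\begin{proof}
Let $n$ be large. Take $k$ as in the proof of Corollary \ref{cor:polylog}, and let $u$ be a
word with $|u|\le n^2$ that merges a set $T$ of $k$ states. For any $S\subseteq Q$, independence
gives
\[
\sum_{w\in W}|S\cap Tw^{-1}|=k|S| .
\]
So some $w\in W$ satisfies $|Swu|\le(1-k/n)|S|+1$. Start from $Q$ and repeat this step
$\lceil(n/k)\ln k\rceil$ times. At most $2n/k$ states remain, and they can be merged with at
most $n^3/k$ letters. The total length is $O(n(n^2+L_W)\ln k/k)$, and $\beta>0.78$.
\end{proof}

\section{Words of minimal rank}\label{sec:rank}

In this section the automaton need be neither transitive nor synchronizing.

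\begin{theorem}\label{thm:rank}
There is an absolute constant $C$ such that, for every $n$-state automaton and every
integer $M\ge2$, at least one of the following holds.
\begin{enumerate}
\item A word of length at most $n^2/M$ merges more than $M$ states.
\item There is a word of minimal rank of length at most
\[
C\,n^3\left(\frac{\ln(M\Lambda)}{\ln n}\right)^{\beta}.
\]
\end{enumerate}
\end{theorem}
\begin{proof}
Assume that $\mu(n^2/M)\le M$, and first let $\A$ be transitive. Put $t=n^2/(M\Lambda)$.
Starting from $Q$, repeatedly apply a shortest word that compresses the current set, until
$\rho$ states remain.

If $\A$ is not $t$-slow, the resulting word has length at most $nt\le n^3/\Lambda$, which is
within the bound. Otherwise use Lemma \ref{lem:psi}. Each step takes at most $t$ letters
while more than $1/\psi(t)$ states remain, and each later step takes at most $n^2$ letters.
By Theorem \ref{thm:psi}, the total length is at most
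\[
nt+\frac{n^2}{\psi(t)}\le\frac{n^3}\Lambda+48\,n^3\left(\frac{\ln(KM\Lambda)}{\ln n}\right)^{\beta}.
\]
Since $\ln(KM\Lambda)=O(\ln(M\Lambda))$, the second alternative holds.

Now let $\A$ be arbitrary, with terminal components of sizes $n_1,\ldots,n_j$. A word of length
at most $n^2$ takes $Q$ into their union. Append to it a word of minimal rank for each
component in turn. The rank of the result is at most the sum of the minimal ranks of the
components, and no word has smaller rank. Components with $n_i\le\sqrt n$ contribute at most
$\sum n_i^3\le n^2$ letters. Every other component inherits the hypothesis and satisfies
$\ln n_i\ge\frac12\ln n$. We apply the transitive case to each of them and use
$\sum n_i^3\le n^3$.
\end{proof}

A set of states is \emph{stable} if any two of its states can still be merged after an
arbitrary word. A word of minimal rank merges every stable set, since otherwise its rank
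could be lowered. So the second alternative also bounds the time needed to merge a stable
set, a quantity estimated in \cite{CD} for locally strongly transitive automata.

\begin{corollary}
For every $c>0$ there is $c'>0$ such that the following holds for all large $n$. If the
shortest reset word of a synchronizing $n$-state automaton has length at least $cn^3$, then
a word of length at most $n^{2-c'}$ merges at least $n^{c'}$ of its states.
\end{corollary}
\begin{proof}
Choose $c'$ with $C(2c')^\beta<c$, and apply Theorem \ref{thm:rank} with $M=\lceil n^{c'}\rceil$.
For large $n$ the second alternative is impossible.
\end{proof}

\begin{remark}\label{rem:end}
The essential use of the hypothesis $\mu(t)\le M$ is in Proposition \ref{prop:neighbours}.
There it prevents the many pairs given by Proposition \ref{prop:density} from collapsing onto
a few pairs of $Qz$. We have not been able to rule out this collapse in general. A version of
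Theorem \ref{thm:psi} without that hypothesis, and with $K$ a power of $\ln n$, would give
reset words of length $O(n^3/(\ln n)^{0.78})$ for all synchronizing automata.
\end{remark}

\end{document}
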